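\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\SA}{\textsc{Structured Augmentation}}
\newcommand{\SkA}{\textsc{Structured $k$-Connectivity Augmentation}}

\title{Structured Augmentation to Arbitrary Edge Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the problem of making an $n$-vertex graph $G$ $k$-edge-connected by placing a minimum-weight copy of a given graph $H$ on its vertices. Fomin, Golovach and Thilikos solved it for $(k-1)$-edge-connected $G$ in time $n^{\Oh(t)}$ when $k=1$ and $n^{\Oh(2^t)}$ when $k=2$, where $t$ is the vertex-cover number of $H$. They left all $k\geq 3$ open. We give an algorithm for all $k$ and all $G$. Up to a polynomial in the length of the weights, it runs in time $f(t,\delta)\cdot n^{t+\Oh(1)}$, where $\delta\leq k$ is the amount by which the connectivity has to grow. Thus their dichotomy for hereditary classes holds for every $k$, and it needs no assumption on $G$. Two lower bounds complement the algorithm. An exponent smaller than $t$ would refute the Strong Exponential Time Hypothesis, and for unbounded $\delta$ the problem is \NP-complete already for $t=4$.
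\end{abstract}

\section{Introduction}\label{sec:intro}

A connectivity augmentation problem asks for a cheapest set of new edges that gives a graph some required connectivity. Fomin, Golovach and Thilikos~\cite{FGT} introduced a version in which the added edges must follow a prescribed pattern. Given simple graphs $G$ and $H$ and an injection $\varphi\colon V(H)\to V(G)$, the \emph{superposition} $G\oplus_\varphi H$ is the simple graph on $V(G)$ with edge set $E(G)\cup\{\varphi(x)\varphi(y)\mid xy\in E(H)\}$. Throughout, \emph{$k$-connected} means $k$-edge-connected. We consider the following problem.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\SA\\[3pt]
\begin{tabular}{@{}lp{0.86\textwidth}@{}}
\emph{Input:} & Graphs $G$ and $H$, weights $\omega\colon\binom{V(G)}{2}\to\mathbb{N}_0$, and integers $k\geq1$, $W\geq 0$.\\
\emph{Task:} & Decide whether some injection $\varphi\colon V(H)\to V(G)$ makes $G\oplus_\varphi H$ $k$-connected and has weight $\sum_{xy\in E(H)}\omega(\varphi(x)\varphi(y))\leq W$.
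\end{tabular}
\end{minipage}}
\end{center}

The problem \SkA{} of~\cite{FGT} is the case in which $k$ is fixed and $G$ is $(k-1)$-connected. The main result of~\cite{FGT} is a dichotomy for $k\in\{1,2\}$. When $H$ is taken from a hereditary class, the problem is in \textsf{P} if the class has bounded vertex-cover number, and is \NP-complete otherwise. The hardness is proved there for every $k$, and the algorithmic half for $k\geq3$ is posed as an open question.

\medskip\noindent\textbf{Our results.}
Let $n=|V(G)|$, let $|I|$ be the length of the input, and let $t$ be the vertex-cover number of $H$. The \emph{gap} of an instance is $\delta=\max\{1,k-\lambda(G)\}$, where $\lambda(G)$ is the edge connectivity of $G$. Our main result, Theorem~\ref{thm:main}, solves \SA{} in time
\[
f(t,\delta)\cdot n^{t}\cdot |I|^{\Oh(1)}
\]
for a computable function $f$. The case $\delta=1$ answers the question of~\cite{FGT}, even when $k$ is part of the input. For $k=2$ it lowers the exponent of $n$ from $\Oh(2^t)$ to $t+\Oh(1)$. Since $\delta\leq k$, for every fixed $k$ the dichotomy also holds with no assumption on $G$ (Corollary~\ref{cor:dich}).

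We then show that both the factor $n^t$ and the dependence on $\delta$ are needed. For $t\geq 3$, running time $\Oh(n^{t-\varepsilon})$ would refute the Strong Exponential Time Hypothesis (SETH), see Theorem~\ref{thm:seth}. If the gap is unbounded, then the problem is \NP-complete even for $t=4$ (Theorem~\ref{thm:hard}).

The algorithm guesses only the image $X$ of a vertex cover. The cuts that do not separate $X$ are handled by an integer program of bounded treedepth. We show that some optimal solution differs from the optimum of this program on boundedly many vertices. Most of the work goes into finding these vertices without trying all possibilities.

\medskip\noindent\textbf{Related work.}
Without a pattern, minimum-size edge-connectivity augmentation is polynomial when arbitrary edges may be added~\cite{WN}, while the weighted problem is \NP-hard~\cite{ET}. Marx and V\'egh~\cite{MV} proved that weighted augmentation by one is fixed-parameter tractable in the number of new edges. Korhonen and Thorup~\cite{KT} recently proved this for arbitrary $G$ and a given set of unit-cost candidate edges. These results do not apply here, because $H$ prescribes the shape of the solution and may have arbitrarily many edges.

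We use several known ideas. From~\cite{FGT} we take the grouping of the vertices of $H$ into twin classes, and the observation that a few vertices suffice to tie the vertex cover together. Extreme sets are the classical tool for augmentation by a star~\cite{NI}. The proof of Lemma~\ref{lem:dp} adapts the dynamic programming of Guillemot and Marx~\cite{GM} for permutation patterns, which also underlies twin-width~\cite{BKTW}. Our choice of the set $Y$ is a deterministic form of random separation~\cite{CCC}.

\section{Preliminaries}\label{sec:defs}

Input graphs are simple, but auxiliary graphs may have parallel edges. For a graph $M$ and $S\subseteq V(M)$, let $\partial_M(S)$ be the set of edges with exactly one end in $S$, and let $d_M(S)=|\partial_M(S)|$. The graph is $k$-connected if $d_M(S)\geq k$ for all nonempty $S\subsetneq V(M)$. We call $S$ \emph{connected} if $M[S]$ is connected. The set $S$ \emph{separates} two vertices if it contains exactly one of them. The following standard inequalities are checked by counting the contribution of each edge:
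\begin{align}
d(S\cap T)+d(S\cup T)&\leq d(S)+d(T),\label{eq:sub}\\
d(S\setminus T)+d(T\setminus S)&\leq d(S)+d(T),\label{eq:posi}\\
d(S_1\cap S_2\cap S_3)+\sum_{i=1}^3 d\Big(S_i\setminus\bigcup_{j\neq i}S_j\Big)&\leq d(S_1)+d(S_2)+d(S_3).\label{eq:three}
\end{align}

A \emph{bond} of a connected graph is a nonempty cut $\partial(S)$ such that both $S$ and its complement are connected. Every cut is a disjoint union of bonds, and $\partial(S\triangle T)=\partial(S)\triangle\partial(T)$. This gives the following.

\begin{observation}\label{obs:bonds}
Let $M$ be a connected graph, $x\in V(M)$ and $T\subseteq V(M)\setminus\{x\}$. Then $T$ is a symmetric difference of sets $S\not\ni x$ whose cuts $\partial_M(S)$ are bonds that partition $\partial_M(T)$.
\end{observation}

A \emph{chain} is a family of sets totally ordered by inclusion. The \emph{cells} of a family of subsets of $V$ are the maximal sets of elements of $V$ that belong to exactly the same members of the family. A nonempty set $S\subsetneq V(M)$ is \emph{extreme} if $d_M(S')>d_M(S)$ for all nonempty $S'\subsetneq S$.

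\begin{proposition}[see \cite{NI}]\label{prop:extreme}
The extreme sets of a graph form a laminar family and can be listed in polynomial time.
\end{proposition}

The next statement is the usual bound on important cuts.

\begin{proposition}[{\cite{Marx}, \cite[Section~8.2]{Book}}]\label{prop:important}
Let $a$ and $x$ be distinct vertices of a graph. Among the connected sets $S$ with $a\in S$, $x\notin S$ and $d(S)\leq p$, at most $4^p$ are inclusion-wise maximal. They can be listed in time $4^p$ times a polynomial.
\end{proposition}

\begin{proposition}[\cite{NNI}]\label{prop:near}
The cuts of size at most $\frac43\lambda(M)$ in a connected graph $M$ can be listed in polynomial time.
\end{proposition}

A matrix has \emph{dual treedepth} at most $h$ if its rows can be arranged in a rooted forest with at most $h$ levels so that the nonzero entries of each column lie on one root-to-leaf path. A sum of vectors is \emph{conformal} if no two summands have opposite signs in any coordinate. Part (ii) below is the bound on the Graver basis from~\cite{KPW}.

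\begin{proposition}[\cite{KLO,KPW}]\label{prop:ilp}
There is a computable function $\gamma$ such that the following holds for every integer matrix $B$ of dual treedepth at most $h$ with entries of absolute value at most $a$.
\begin{itemize}
\item[(i)] The integer program $\min\{c^{\top}z\mid Bz=b,\ l\leq z\leq u\}$ can be solved in time $\gamma(a,h)$ times a polynomial in its length.
\item[(ii)] Every integer vector in $\ker B$ is a conformal sum of integer vectors in $\ker B$ of $\ell_1$-norm at most $\gamma(a,h)$.
\end{itemize}
\end{proposition}

We assume that $|V(H)|\leq n$, that $k<n$ and that $H$ has an edge, as all other instances are trivial. After adding isolated vertices to $H$, we have $|V(H)|=n$. A quantity is \emph{bounded} if it is at most a computable function of $t$ and $\delta$. \emph{FPT time} means a bounded multiple of $|I|^{\Oh(1)}$.

\section{Patterns with a small vertex cover}\label{sec:main}

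Subsection~\ref{sec:alg} contains the algorithm, and Subsection~\ref{sec:hard} the two lower bounds.

\subsection{The algorithm}\label{sec:alg}

Let $V=V(G)$. Fix a vertex cover $X$ of $H$ of size $t$ and an injection $\psi\colon X\to V$. We show how to find a best extension of $\psi$ in FPT time.

Identify $X$ with $\psi(X)$ and add the missing edges of $H[X]$ to $G$. The graph $G$ remains $(k-\delta)$-connected. The vertices of $X$ are called \emph{terminals}, and $Z=V\setminus X$. For $A\subseteq X$, let $n_A$ be the number of vertices of $H-X$ whose neighborhood in $H$ is $A$.

An \emph{assignment} is a map $\tau\colon Z\to 2^X$. Its \emph{cost} is $\sum_{v\in Z}c(v,\tau(v))$, where $c(v,A)=\sum_{x\in A}\omega(vx)$. The graph $G_\tau$ is obtained from $G$ by adding, for each $v\in Z$, the edges $vx$ with $x\in\tau(v)\setminus N_G(v)$. These are the \emph{links at $v$}. We say that $\tau$ is
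\begin{itemize}
\item \emph{balanced} if $|\tau^{-1}(A)|=n_A$ for all $A\subseteq X$,
\item \emph{semifeasible} if it is balanced and $d_{G_\tau}(U)\geq k$ for all nonempty $U\subseteq Z$,
\item \emph{feasible} if it is balanced and $G_\tau$ is $k$-connected.
\end{itemize}
Balanced assignments describe exactly the extensions of $\psi$, up to permuting twins. Cost and weight differ by the fixed weight of $H[X]$. So our task is to find a cheapest feasible assignment.

\medskip\noindent\textbf{A relaxation.}
We begin by optimizing over semifeasible assignments.

\begin{lemma}\label{lem:relax}
In FPT time we can find a cheapest semifeasible assignment $\tau_0$ or conclude that there is none. Moreover, there is a bounded number $g\geq1$ such that, if a feasible assignment exists, then some cheapest feasible assignment differs from $\tau_0$ on at most $g$ vertices.
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ be the family of extreme sets $S\subseteq Z$ of $G$ with $d_G(S)<k$. Every nonempty $U\subseteq Z$ contains an extreme set $S$ with $d_G(S)\leq d_G(U)$, and every link that leaves $S$ also leaves $U$. Hence a balanced $\tau$ is semifeasible if and only if $d_{G_\tau}(S)\geq k$ for all $S\in\mathcal{E}$. Let $z_{v,A}\in\{0,1\}$ indicate that $\tau(v)=A$, and introduce slack variables $0\leq z_S\leq tn$. The semifeasible assignments correspond to the integer solutions of
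\begin{align*}
\sum_{v\in Z}z_{v,A}&=n_A &&(A\subseteq X),\\
\sum_{v\in S}\sum_{A\subseteq X}|A\setminus N_G(v)|\,z_{v,A}-z_S&=k-d_G(S) &&(S\in\mathcal{E}),\\
\sum_{A\subseteq X}z_{v,A}&=1 &&(v\in Z).
\end{align*}
The members of a chain in $\mathcal{E}$ have distinct values of $d_G$ in $\{k-\delta,\dots,k-1\}$, so the laminar family $\mathcal{E}$ has at most $\delta$ levels. Put the rows of the first kind on a path, and hang the inclusion forest of $\mathcal{E}$ below it. Hang the row of $v$ below the smallest member of $\mathcal{E}$ containing $v$, or below the path if there is no such member. This shows that the dual treedepth is at most $2^t+\delta+1$. The entries are at most $t$ in absolute value, so Propositions~\ref{prop:extreme} and~\ref{prop:ilp} give the first claim. Put $\gamma=\gamma(t,2^t+\delta+1)$.

Let $\tau$ be a cheapest feasible assignment. Consider a partition of $X$ into two nonempty parts, and contract each part to a vertex. With unit capacities, $G$ has an integral flow of value $k-\delta$ between these two vertices. In $G_\tau$ we can raise its value to $k$ by $\delta$ augmenting paths. Every link has a terminal end, so each of these paths contains at most two links. Doing this for all partitions gives a set $Z^*\subseteq Z$ with $|Z^*|\leq 2^t\delta$ such that $G$, together with the links of $\tau$ at $Z^*$, has at least $k$ edges in every cut that separates two terminals. Therefore every semifeasible assignment that agrees with $\tau$ on $Z^*$ is feasible.

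Let $z$ and $z^0$ be the vectors of $\tau$ and $\tau_0$, and decompose $z-z^0$ by Proposition~\ref{prop:ilp}(ii). At most $2|Z^*|$ summands are nonzero in some coordinate $(v,A)$ with $v\in Z^*$. Let $y$ be their sum and $y'$ the sum of the others. By conformality, both $z^0+y$ and $z^0+y'$ are solutions of the program. Since $z^0$ is optimal, $y'$ has nonnegative cost. So $z^0+y=z-y'$ costs no more than $z$. Its assignment agrees with $\tau$ on $Z^*$ and is therefore feasible. It differs from $\tau_0$ on at most $\|y\|_1\leq 2^{t+1}\delta\gamma=:g$ vertices.
\end{proof}

\medskip\noindent\textbf{Links in small cuts.}
Fix $\tau_0$ and let $J=G_{\tau_0}$, so that
\begin{equation}\label{eq:semi}
d_J(U)\geq k\quad\text{for all nonempty }U\subseteq Z.
\end{equation}
From now on, links are those of $J$ unless stated otherwise. Let $L\subseteq Z$ be the set of vertices that have a link. Fix a terminal $x_1$, and obtain $J^+$ from $J$ by adding a new edge from $x_1$ to every other terminal. By~\eqref{eq:semi}, $J^+$ is connected. We write $d^+$ for $d_{J^+}$, and connectedness of sets refers to $J^+$. For $U\subseteq Z$ we have $d^+(U)=d_J(U)$ and $J^+[U]=G[U]$.

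Put $\rho=(g+1)t$. For $a\in V$ and $x\in X\setminus\{a\}$, let $\mathcal{A}(a,x)$ be the family of connected sets $S$ with $a\in S$, $x\notin S$ and $d^+(S)\leq k+2\rho$. Define
\[
\Lambda(a)=\{w\in L\mid \text{there are a link $wx$ with $x\neq a$ and a set $S\in\mathcal{A}(a,x)$ with $w\in S$}\}.
\]
It is important that the bound in the next lemma does not depend on $k$.

\begin{lemma}\label{lem:local}
There is a bounded number $\ell\geq 1$ such that $|\Lambda(a)|\leq\ell$ for all $a\in V$. The sets $\Lambda(a)$ can be computed in FPT time.
\end{lemma}

\begin{proof}
Fix $a$ and $x$, and let $\mathcal{A}=\mathcal{A}(a,x)$. At least $k-\delta$ edges of $G$ leave each $S\in\mathcal{A}$, so at most $\delta+2\rho$ links do. It therefore suffices to show that $\bigcup\mathcal{A}$ is the union of boundedly many members of $\mathcal{A}$, and to compute it. If $k\leq 4\delta+6\rho$, this follows from Proposition~\ref{prop:important}.

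Otherwise $3(k+2\rho)<4(k-\delta)$, and we can list $\mathcal{A}$ by Proposition~\ref{prop:near}. Take a minimal subfamily with union $\bigcup\mathcal{A}$, and suppose that it contains three sets $S_1,S_2,S_3$. Each has a vertex outside the other two, and all three contain $a$. Thus the four sets on the left of~\eqref{eq:three} are nonempty and avoid $x$. This gives $4(k-\delta)\leq3(k+2\rho)$, a contradiction. So two members suffice.
\end{proof}

Let $\Gamma$ be the graph on $L$ in which distinct $w$ and $w'$ are adjacent if $w\in\Lambda(w')$ and $w'\in\Lambda(w)$. Its maximum degree is at most $\ell$. Call a set $S$ \emph{light} if it is connected and $d^+(S)\leq k+\rho$.

\begin{observation}\label{obs:light}
Let $S\subseteq V$ and $U\subseteq Z$ be light sets with $S\cap U\neq\emptyset$.
\begin{itemize}
\item[(i)] If $wx$ is a link with $w\in U$ and $x\notin S$, then $w\in\Lambda(a)$ for all $a\in S$.
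\item[(ii)] If $S\subseteq Z$, then any $w\in U\cap L$ and $w'\in S\cap L$ are equal or adjacent in $\Gamma$.
\end{itemize}
\end{observation}

\begin{proof}
The set $S\cup U$ is connected, and $d^+(S\cup U)\leq 2(k+\rho)-k$ by~\eqref{eq:sub} and~\eqref{eq:semi}. This gives (i). For (ii), apply (i) in both directions.
\end{proof}

\medskip\noindent\textbf{Regions and profiles.}
Partition $L$ greedily into at most $(\ell+1)^g$ classes so that any two vertices of one class are at distance more than $g$ in $\Gamma$. Let $Y$ be a union of at most $g$ classes. There are boundedly many choices of $Y$, and the algorithm will try them all. The vertices of $L\setminus Y$ will not be altered.

Every component of $\Gamma[Y]$ has at most $g$ vertices, since a connected subgraph on $g+1$ vertices meets $g+1$ classes. Let $Y_0$ be the union of the components that meet $\bigcup_{a\in X}\Lambda(a)$, so $|Y_0|\leq gt\ell$. Let $Y_1,\dots,Y_r$ be the vertex sets of the other components. For $0\leq j\leq r$, obtain $J_j$ from $J$ by deleting the links at the vertices of $Y_j$. For $j\geq1$, define
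\[
\D_j=\{U\subseteq Z\mid d_{J_j}(U)<k\},\qquad R_j=\bigcup\D_j .
\]

Let $j\geq 1$ and $v\in R_j$. By passing to a component, we find a connected set $U_v\in\D_j$ that contains $v$. It is light, because $d^+(U_v)<k+gt$. By~\eqref{eq:semi}, it contains a vertex $w_v\in Y_j$. Now Observation~\ref{obs:light}(ii) shows that $v$ cannot lie in two of the sets $R_1,\dots,R_r$. For each such $v$, fix $U_v$, $w_v$ and a terminal $\alpha(v)$ such that $w_v\alpha(v)$ is a link. Finally, put $R_0=Z\setminus(R_1\cup\dots\cup R_r)$ and
\[
\D_0=\{T\subseteq V\setminus\{x_1\}\mid d_{J_0}(T)<k,\text{ and $T$ separates no $v\in Z\setminus R_0$ from $\alpha(v)$}\}.
\]
The \emph{regions} $R_0,\dots,R_r$ partition $Z$, and every $\D_j$ contains the empty set.

\begin{lemma}\label{lem:chains}
Let $0\leq j\leq r$ and $Q=X\cup Y_j$. Then $\D_j$ is a disjoint union of at most $2^{|Q|}$ chains, which can be computed in FPT time. Any $m$ members of $\D_j$ have at most $2m+|Q|$ cells.
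\end{lemma}

\begin{proof}
By~\eqref{eq:semi}, $d_{J_j}(U)\geq k$ for every nonempty $U\subseteq V\setminus Q$. Suppose that $d_{J_j}(S),d_{J_j}(T)<k$ and $S\cap Q=T\cap Q$. Then~\eqref{eq:posi} forces $S\setminus T$ or $T\setminus S$ to be empty. Thus the sets with $d_{J_j}<k$ and a given intersection with $Q$ form a chain.

To list this chain, decide the membership of the vertices one by one, and use a minimum cut computation to discard the branches that have no completion. At most $n+1$ branches survive on each level. From these lists we obtain first the families $\D_j$ with $j\geq1$, then $\alpha$, and then $\D_0$.

Consider $m$ members of $\D_j$. An edge of $J_j$ between two cells leaves one of these members, so there are at most $mk$ such edges. Each cell disjoint from $Q$ is incident to at least $k$ of them. Hence at most $2m$ cells are disjoint from $Q$.
\end{proof}

An \emph{item} is a pair $(v,A)$ with $v\in Y\cup(Z\setminus L)$, $A\subseteq X$ and $A\neq\tau_0(v)$. It has \emph{location} $v$, \emph{cost} $c(v,A)-c(v,\tau_0(v))$, and \emph{color}
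\[
\big(A,\ \tau_0(v),\ N_G(v)\cap X,\ \alpha(v)\big),
\]
where $\alpha(v)$ is a dummy symbol for $v\in R_0$. A \emph{change} is a set $\sigma$ of at most $g$ items with distinct locations. The assignment $\tau_0[\sigma]$ maps $v$ to $A$ for $(v,A)\in\sigma$, and agrees with $\tau_0$ elsewhere. We write $\chi(\sigma,S)$ for the multiset of colors of the items of $\sigma$ located in $S$, and $\sigma_j$ for the part of $\sigma$ located in $R_j$.

The \emph{label} of a set $S\in\D_j$ records $S\cap X$, the number $d_J(S)$, and whether $S$ is empty. The \emph{profile} of $\sigma_j$ consists of
\begin{equation}\label{eq:profile}
\chi(\sigma_j,V)\qquad\text{and}\qquad\big\{(\operatorname{label}(S),\chi(\sigma_j,S))\mid S\in\D_j\big\}.
\end{equation}
Every nonempty $S\in\D_j$ has $k-\delta\leq d_J(S)<k+t|Y_j|$. Hence the numbers of colors, labels and profiles, taken over all $j$, are bounded. We now show that profiles determine feasibility.

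\begin{lemma}\label{lem:exchange}
Let $\sigma$ and $\sigma'$ be changes such that $\sigma_0$ and $\sigma'_0$ have the same profile. Suppose that there is a bijection $\pi$ from $\{j\geq1\mid\sigma_j\neq\emptyset\}$ to $\{j\geq1\mid\sigma'_j\neq\emptyset\}$ such that $\sigma_j$ and $\sigma'_{\pi(j)}$ always have the same profile. Then $\tau_0[\sigma]$ is feasible if and only if $\tau_0[\sigma']$ is.
\end{lemma}

\begin{proof}
Since $\chi(\sigma,V)=\chi(\sigma',V)$, either both assignments are balanced or neither is. Let $F=G_{\tau_0[\sigma]}$ and $F'=G_{\tau_0[\sigma']}$. Suppose that $d_F(T)<k$ for a nonempty $T\subseteq V\setminus\{x_1\}$. By symmetry, it suffices to show that $F'$ is not $k$-connected.

\smallskip\noindent\emph{Decomposing $T$.}
Call an edge of $J$ \emph{lost} if it is not in $F$. Every lost edge is a link at a vertex of $Y$ that is a location of $\sigma$. There are at most $gt$ lost edges, so $d^+(T)\leq k+\rho$. Apply Observation~\ref{obs:bonds} to $J^+$, $x_1$ and $T$, and call the resulting sets \emph{pieces}. For each piece $S$, both $S$ and $V\setminus S$ are light, and fewer than $k$ edges of $\partial_J(S)$ are in $F$. We give each piece $S$ an index $j$ such that
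\begin{itemize}
\item[(a)] every lost edge in $\partial_J(S)$ is a link at a vertex of $Y_j$,
\item[(b)] if $j=0$, then $S$ separates no $v\in Z\setminus R_0$ from $\alpha(v)$,
\item[(c)] if $j\geq1$, then $S\subseteq Z$ and $\sigma_j\neq\emptyset$.
\end{itemize}

Suppose first that $S$ meets $X$. We give it index $0$. Both $S$ and $V\setminus S$ contain terminals. Let $wx\in\partial_J(S)$ be a lost link at $w$. The side containing $w$ shows that $w\in\Lambda(a)$ for a terminal $a$. So $w\in Y_0$, which is (a). If one of the sides contained $v$ but not $\alpha(v)$, then Observation~\ref{obs:light}(i), applied to this side and $U_v$, would give $w_v\in\Lambda(a)$ for a terminal $a$. This is impossible because $w_v\in Y\setminus Y_0$. So (b) holds.

Suppose now that $S\subseteq Z$. By~\eqref{eq:semi}, $\partial_J(S)$ contains a lost link at some $w\in S\cap Y$. We give $S$ the index $j$ for which $w\in Y_j$. Observation~\ref{obs:light}(ii) with $U=S$ gives $S\cap Y\subseteq Y_j$, and (a) follows. If $j=0$, the same observation shows that $S$ is disjoint from every $U_v$. Then $S$ contains neither $v$ nor $\alpha(v)$, which gives (b). If $j\geq1$, then (a) gives $d_{J_j}(S)<k$. Thus $w\in S\subseteq R_j$, which gives (c).

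Let $T_j$ be the symmetric difference of the pieces of index $j$. The cuts $\partial_J(T_j)$ partition $\partial_J(T)$, so
\begin{equation}\label{eq:add}
T=T_0\triangle\cdots\triangle T_r,\qquad d_J(T)=\sum_{j=0}^r d_J(T_j).
\end{equation}
By (a), $d_{J_j}(T_j)\leq d_F(T)<k$. With (b) and (c), this shows that $T_j\in\D_j$ for all $j$, and that $T_j=\emptyset$ whenever $j\geq1$ and $\sigma_j=\emptyset$.

\smallskip\noindent\emph{Building a small cut of $F'$.}
Set $\pi(0)=0$. For every $j$ in the domain of $\pi$, the equality of profiles gives a set $T'_{\pi(j)}\in\D_{\pi(j)}$ that has the label of $T_j$ and satisfies $\chi(\sigma'_{\pi(j)},T'_{\pi(j)})=\chi(\sigma_j,T_j)$. Let all other sets $T'_j$ be empty, and put $T'=T'_0\triangle\cdots\triangle T'_r$. Then $T$, $T_0$, $T'_0$ and $T'$ have the same intersection $P$ with $X$. By~\eqref{eq:add},
\begin{equation}\label{eq:less}
d_J(T')\leq\sum_{j=0}^r d_J(T'_j)=d_J(T).
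\end{equation}
We have $x_1\notin T'$. Also $T'\neq\emptyset$. This is clear if $P\neq\emptyset$. If $P=\emptyset$, then $T'_0\subseteq R_0$, so the sets $T'_j$ are pairwise disjoint, and their labels show that one of them is nonempty.

A vertex $v\in R_0$ lies in $T$ if and only if $v\in T_0$. For $j\geq1$, a vertex $v\in R_j$ lies in $T$ if and only if exactly one of $\alpha(v)\in P$ and $v\in T_j$ holds. The same rules describe $T'$. Since colors record $\alpha$, we get $\chi(\sigma,T)=\chi(\sigma',T')$, and hence also $\chi(\sigma,V\setminus T)=\chi(\sigma',V\setminus T')$.

The difference $d_F(T)-d_J(T)$ is a sum over the items of $\sigma$. Each term is determined by $P$, the color of the item, and whether its location is in $T$. Therefore $d_{F'}(T')-d_J(T')=d_F(T)-d_J(T)$. By~\eqref{eq:less}, $d_{F'}(T')\leq d_F(T)<k$.
\end{proof}

\medskip\noindent\textbf{Optimizing within a region.}
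It remains to find a cheapest change of each profile. The only property of $\D_j$ needed for this is Lemma~\ref{lem:chains}, so we state the result for an abstract set system. Changes and profiles are defined as above, with $\D$ in place of $\D_j$ in~\eqref{eq:profile}.

\begin{lemma}\label{lem:dp}
Let $\D$ be a family of labeled subsets of $V$, given as a disjoint union of at most $p$ chains. Suppose that any $m\geq1$ members of $\D$ have at most $pm$ cells. Let a set of items be given, each with a location in $V$, a color and an integer cost. If there are at most $p$ labels and $p$ colors, then a cheapest change of every attainable profile can be found in time $f'(p,g)$ times a polynomial in the input length, for a computable function $f'$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' refers to $p$ and $g$. We delete the members of $\D$ one at a time. At any moment, the cells are those of the surviving members. The surviving members $S_1\subset\dots\subset S_q$ of a chain divide $V$ into $q+1$ \emph{slabs} $S_1,\ S_2\setminus S_1,\ \dots,\ V\setminus S_q$. We keep empty slabs, and regard slabs of different chains as different. Each slab is a union of cells. Deleting a member merges the two slabs next to it. A deleted member \emph{belongs} to the slab of its chain that lies between its surviving neighbors. A slab is \emph{active} if some deleted member belongs to it.

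We choose the order of deletions so that every active slab has at most $2p^2$ cells. Suppose that $m\geq1$ members survive. There are at most $pm$ cells, each cell lies in at most $p$ slabs, and each slab is next to at most two surviving members. By averaging, some member has at most $2p^2$ cells in its two slabs together. We delete this member. Cells can only merge, so the bound is preserved.

Call two cells \emph{adjacent} if they lie in a common active slab. This graph has maximum degree at most $2p^3$. A change is \emph{connected} if it is empty or the cells containing its locations induce a connected subgraph. The \emph{signature} of a change $\sigma$ lists
\begin{itemize}
\item for each cell $C$, the multiset $\chi(\sigma,C)$, and
\item for each active slab $B$, the set $\{(\operatorname{label}(S),\chi(\sigma,S\cap B))\mid S\text{ belongs to }B\}$.
\end{itemize}
The entries for cells and slabs that contain no location do not depend on $\sigma$. Hence the changes located in a given bounded set of cells have boundedly many signatures. We need two properties.

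First, the signature after a deletion is determined by the signature before it. This is clear for cells. Suppose that deleting $S^*$ merges the slab $B$ below $S^*$ with the slab $B'$ above it. For a member $S$ belonging to the new slab,
\[
\chi(\sigma,S\cap(B\cup B'))=
\begin{cases}
\chi(\sigma,S\cap B)&\text{if $S$ belonged to $B$},\\
\chi(\sigma,B)&\text{if $S=S^*$},\\
\chi(\sigma,B)+\chi(\sigma,S\cap B')&\text{if $S$ belonged to $B'$},
\end{cases}
\]
and $\chi(\sigma,B)$ is the sum of the entries of the cells in $B$.

Second, split a change into connected changes according to the components of the subgraph induced by its cells. Replace each of them by any change with the same signature. The replacements have the same sizes and occupy the same cells, so their union is a change. It has the original signature, because every cell and every active slab contains locations of at most one component.

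We maintain a cheapest connected change for each signature. Initially no slab is active, so a connected change lies in one cell. For each cell and each multiset of at most $g$ colors, a cheapest change is found by a minimum-cost matching of the multiset into the vertices of the cell.

After a deletion, we go through all connected sets $K$ of at most $g$ new cells. Their number is a bounded multiple of $|V|$. Each $K$ consists of at most $2g$ old cells, so boundedly many stored changes are located in it. We form all unions of at most $g$ of these. Among the unions that are connected changes, we keep a cheapest one for each new signature. By the two properties, for every connected change we find one with the same signature and no larger cost.

At the end, $V$ is the only cell and is the only slab of each chain. Every change is then connected, and its signature determines its profile.
\end{proof}

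We can now put the parts together.

\begin{theorem}\label{thm:main}
There is a computable function $f$ such that \SA{} can be solved in time $f(t,\delta)\cdot n^t\cdot|I|^{\Oh(1)}$, where $t$ is the vertex-cover number of $H$ and $\delta=\max\{1,k-\lambda(G)\}$.
\end{theorem}

\begin{proof}
Find a minimum vertex cover $X$ of $H$ by the standard $2^t$-branching, and try all of the at most $n^t$ injections $\psi\colon X\to V$. For each of them, compute $\tau_0$ by Lemma~\ref{lem:relax}, discarding $\psi$ if $\tau_0$ does not exist. Then do the following for every choice of $Y$.

For each region $R_j$, compute a cheapest change in $R_j$ of every attainable profile, using Lemmas~\ref{lem:chains} and~\ref{lem:dp}. Keep all the changes computed for $R_0$. For each profile of a nonempty change, keep the $g$ cheapest changes of this profile among those computed for $R_1,\dots,R_r$, or all of them if there are fewer. These lie in different regions. Boundedly many changes are kept. For every union $\sigma$ of kept changes from distinct regions with $|\sigma|\leq g$, test directly whether $\tau_0[\sigma]$ is feasible. This takes FPT time for each $\psi$. Finally, take the superposition of least weight found, and compare its weight with $W$.

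For correctness, fix a $\psi$ for which a feasible assignment exists. By Lemma~\ref{lem:relax}, some cheapest one differs from $\tau_0$ on at most $g$ vertices. For some choice of $Y$, all of these vertices that are in $L$ lie in $Y$. The assignment is then $\tau_0[\sigma]$ for a change $\sigma$.

Replace each $\sigma_j$ by the change of the same profile computed for $R_j$. Suppose that a nonempty part $\sigma_j$ with $j\geq1$ was not kept. Then $g$ changes of the same profile and no larger cost were kept, in $g$ different regions. The other parts of $\sigma$ occupy at most $g-1$ regions, so we can replace $\sigma_j$ by a kept change in an unoccupied region. By Lemma~\ref{lem:exchange}, all these replacements preserve feasibility, and none increases the cost. After at most $g$ replacements of the second kind, we reach a union that the algorithm tests.
\end{proof}

By~\cite[Theorem~3]{FGT}, for every $k\geq 1$ and every hereditary class $\mathcal{C}$ of unbounded vertex-cover number, \SkA{} is \NP-complete for $H\in\mathcal{C}$. Since $\delta\leq k$, we obtain the dichotomy for all $k$.

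\begin{corollary}\label{cor:dich}
Fix $k\geq1$ and a hereditary graph class $\mathcal{C}$. For $H\in\mathcal{C}$, \SkA{} is solvable in polynomial time if $\mathcal{C}$ has bounded vertex-cover number, and is \NP-complete otherwise. The same holds when $G$ is allowed to be an arbitrary graph.
\end{corollary}

\subsection{Lower bounds}\label{sec:hard}

We first consider the exponent. P\u{a}tra\c{s}cu and Williams~\cite{PW} proved that SETH fails if, for some $t\geq3$ and $\varepsilon>0$, one can decide in time $\Oh(m^{t-\varepsilon})$ whether an $m$-vertex graph has a dominating set of size $t$.

\begin{theorem}\label{thm:seth}
Fix $k\geq1$, $t\geq3$ and $\varepsilon>0$. If \SkA{} with weights in $\{0,1\}$ can be solved in time $\Oh(n^{t-\varepsilon})$ when $H$ is a disjoint union of $t$ stars, then SETH fails.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon\leq1$. Let $D$ be a graph with $m\geq\max\{k,t\}$ vertices. Let $H$ consist of $t$ copies of $K_{1,m+1}$. Let $G$ be the complete graph on $t(m+2)$ vertices, namely those of $D$ and some new ones. It is already $k$-connected. Give weight $1$ to the non-edges of $D$ and to the pairs of new vertices, and weight $0$ to all other pairs. Put $W=0$. The construction takes time $\Oh(m^2)$.

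Every injection $V(H)\to V(G)$ is a bijection. If it has weight $0$, then no center of a star is mapped to a new vertex, since its $m+1$ leaves do not fit into $V(D)$. Every vertex of $D$ that is the image of a leaf is adjacent in $D$ to the image of its center. So the centers form a dominating set of size $t$.

Conversely, map the centers to such a dominating set, and attach every other vertex of $D$ to an adjacent center. Filling up the stars with new vertices gives an injection of weight $0$.
\end{proof}

Corollary~\ref{cor:dich} might suggest that a bounded vertex cover alone makes the problem tractable. The last theorem shows that this is false unless $\textsf{P}=\NP$. Its proof uses a long chain of deficient sets to force all the new edges of a gadget to go to the same one of two hubs.

\begin{theorem}\label{thm:hard}
\SA{} is \NP-complete in the strong sense, even when $G$ is connected and $H$ is the disjoint union of two copies of $K_{2,q}$, so that $t\leq4$.
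\end{theorem}

\begin{proof}
Membership in \NP{} is clear. We reduce from \textsc{Max-Cut} on cubic graphs, which is \NP-complete~\cite{Y}. Given a cubic graph $D_0$ and $b_0\geq1$, let $D$ consist of four copies of $D_0$, and put $m=|V(D)|$ and $b=4b_0$. Then $D_0$ has a cut with at least $b_0$ edges if and only if $D$ has a cut with at least $b$ edges. In that case $D$ has such a cut with equal sides, obtained by reversing the cut of $D_0$ in two of the copies. Put
\[
k=m+b,\qquad h=(k-4)/2,\qquad r=h/2,\qquad q=mh/2 .
\]
These are integers, and $r\geq4$ because $m\geq16$.

\smallskip\noindent\emph{Construction.}
The graph $G$ is built from disjoint cliques of size $k+1$, called \emph{nodes}.
\begin{itemize}
\item There are two \emph{hub} nodes $A_0$ and $A_1$. In $A_c$ we fix two vertices $x_c$ and $y_c$.
\item Each $u\in V(D)$ has a \emph{gadget}, made of a central node $C_u$ and two \emph{arms} $Q_{u,s,1},\dots,Q_{u,s,h}$ for $s\in\{0,1\}$. Write $Q_{u,s,h+1}=C_u$. For $1\leq i\leq h$, join $Q_{u,s,i}$ to $Q_{u,s,i+1}$ by a matching of $k-i$ edges, called a \emph{bundle}.
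\item For $1\leq i\leq h$, fix a vertex of $Q_{u,s,i}$, called a \emph{port}. Its \emph{position} is $i$ and its \emph{class} is $(s+i)\bmod2$. Join every port of position $1$ to $x_c$, where $c$ is its class.
\item For each $uv\in E(D)$, add one edge between $C_u$ and $C_v$.
\end{itemize}
For a port $p$ of position $i$ and class $c$, the pairs $px_c$ and $py_c$ have weight $0$ if $i=1$, and weight $h-i$ otherwise. Put
\[
W=2m\big(r(r-1)+(r-1)^2\big),
\]
and give all remaining pairs weight $W+1$. Let $H$ consist of two copies of $K_{2,q}$.

The pairs of weight at most $W$ form two disjoint complete bipartite graphs, in which $\{x_c,y_c\}$ is joined to the ports of class $c$. Since $q\geq3$, an injection using only these pairs amounts to \emph{selecting} $q$ ports of each class $c$ and making them adjacent to both $x_c$ and $y_c$.

Call an arm \emph{odd} if its first port is selected, and \emph{even} otherwise. Let $n_i$ be the number of selected ports among its first $i$ ports. Let $e_i$ be the number of edges of the superposition $F$ between its first $i$ nodes and the hubs. Since $F$ is simple, $e_i=2n_i$ for an odd arm and $e_i=2n_i+1$ for an even arm. The cut around the first $i$ nodes has $k-i+e_i$ edges.

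For a map $c\colon V(D)\to\{0,1\}$, the \emph{pure selection} of $c$ consists of the ports of class $c(u)$ in each gadget $u$. One arm of each gadget then uses the positions $1,3,\dots,h-1$, at weight $2(r-1)^2$. The other uses $2,4,\dots,h$, at weight $2r(r-1)$. So the total weight is $W$, and $e_i\geq i$ in all arms. The gadget $u$ sends $2h$ edges to $A_{c(u)}$ and one edge to the other hub. Hence the \emph{main cut}, which separates the hubs and puts each gadget $u$ with $A_{c(u)}$, has size
\begin{equation}\label{eq:maincut}
m+|\{uv\in E(D)\mid c(u)\neq c(v)\}| .
\end{equation}

\smallskip\noindent\emph{From a solution to a cut.}
Suppose that $F$ is $k$-connected and the weight is at most $W$. Then $e_i\geq i$ in every arm. Thus, for $1\leq j\leq r$, the $j$-th selected port exists and has position at most $2j-1$ in an odd arm, and at most $2j$ in an even arm. There are $2m$ arms and $2q=2mr$ selected ports, so each arm has exactly $r$ of them.

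It follows that an odd arm has weight at least $2(r-1)^2$ and an even arm has weight at least $2r(r-1)$, with equality only for the positions listed above. A gadget with two odd arms would be left by only $2h+3<k$ edges. So every gadget has weight at least $W/m$, and equality must hold for all of them. Since $(r-1)^2<r(r-1)$, each gadget has one odd and one even arm, and the selection is pure. The main cut has at least $k=m+b$ edges, so by~\eqref{eq:maincut} the graph $D$ has a cut with at least $b$ edges.

\smallskip\noindent\emph{From a cut to a solution.}
Let $c$ describe a cut of $D$ with equal sides and at least $b$ edges. Its pure selection has $q$ ports of each class and weight $W$, and its main cut has at least $k$ edges. Suppose that $F$ has a cut with fewer than $k$ edges. This cut splits no node. It contains at most one bundle, because a bundle has at least $h+4>k/2$ edges.

Assume that both hubs are on one side, and let $S$ be the other side. If $S$ contains a whole gadget, this gadget sends $k-3$ edges to the hubs. At least three more edges are cut: its edges to other gadgets if $S$ meets no other gadget, and otherwise a bundle or the hub edges of a second gadget. If $S$ contains no whole gadget, then it is one of the two parts into which the $i$-th bundle of some arm divides a gadget. One part sends $e_i\geq i$ edges to the hubs. The other contains the second arm and sends at least $h\geq i$. With the $k-i$ edges of the bundle, the cut again has at least $k$ edges.

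Assume now that the hubs are separated. If a gadget $u$ is not entirely on the side of $A_{c(u)}$, then the cut contains one of its bundles or its $2h\geq h+4$ edges to $A_{c(u)}$. Hence there is at most one such gadget. There is exactly one, since the cut is not the main cut. At most four edges of the main cut are incident to this gadget, and all its other edges lie in our cut. So our cut has at least $(k-4)+(h+4)\geq k$ edges, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The vertex-cover number of the pattern determines the complexity of structured augmentation for every target connectivity. Once the cover is placed, the remaining problem is fixed-parameter tractable in the size of the cover and the gap. We have not tried to optimize the function $f$, which our proof makes very large.

For unbounded gap, two values of $t$ remain undecided. If $t=1$, then every semifeasible assignment is feasible. The task is then to choose a cheapest set of given size subject to lower bounds on a laminar family. This system is totally unimodular, so the problem is polynomial. For $t\geq4$ it is \NP-complete by Theorem~\ref{thm:hard}. We do not know its complexity for $t\in\{2,3\}$. The questions of~\cite{FGT} on vertex connectivity, and on characterizing the unweighted yes-instances for $k\geq3$, are not addressed here.

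\end{document}
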